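# A short proof of the homology formula for sum complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linial, Meshulam and Rosenthal expressed the Betti numbers of a sum complex through the nullities of submatrices of the Fourier matrix. We give a one-page proof by writing down bases in which the boundary map is the direct sum of these submatrices. We also shorten their proof that sum complexes of arithmetic progressions are collapsible.

## 1. Introduction

Fix integers $1\le k<n$ with $\gcd(k+1,n)=1$. For $\sigma\subseteq\mathbb Z_n$ put $s(\sigma)=\sum_{x\in\sigma}x\in\mathbb Z_n$. The *sum complex* $X_A$ of a set $A\subseteq\mathbb Z_n$ consists of all subsets of $\mathbb Z_n$ with at most $k$ elements, together with all $(k+1)$-subsets $\sigma$ such that $s(\sigma)\in A$.

Let $\mathbb F$ be a field whose characteristic does not divide $n$, and let $\omega\in\overline{\mathbb F}$ be a primitive $n$-th root of unity. The Fourier matrix $M=(\omega^{-ab})_{a,b\in\mathbb Z_n}$ is invertible. Write $M_{A,B}$ for its submatrix with rows $A$ and columns $B$, and $\mathcal B$ for the family of $(k+1)$-subsets of $\mathbb Z_n$ that contain $0$. Let $h_i$ denote the dimension of reduced homology. (Below, reduction matters only when $k=1$.)

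**Theorem 1** (Linial–Meshulam–Rosenthal [6, Theorem 1.1]). *If $|A|=k+1$, then*
$$h_{k-1}(X_A;\mathbb F)=h_k(X_A;\mathbb F)=\frac1{k+1}\sum_{B\in\mathcal B}\dim\ker M_{A,B}.$$

### Previous proofs

I know of two proofs.

The original one [6, §2] computes the Fourier transform on $\mathbb Z_n^k$ of the cocycle equations. It then analyses the group generated by the coordinate permutations and an automorphism of order $k+1$. After tracking signs through this group, it determines the kernel and image of a restriction map. Beit-Aharon and Meshulam [1] use the same Fourier computation to bound spectral gaps.

The shorter proof is Meshulam's [7, §§2–3], stated for prime $n$ and sets $A$ of any size. It rewrites the cycle condition as $k+1$ equations on skew-symmetric elements of the group algebra of $\mathbb Z_n^{k+1}$. It introduces a larger auxiliary solution space and proves that this space is a tensor product of the homology with an $n$-dimensional space. It then computes the auxiliary space by a Fourier transform. This setup also handles characteristic $n$, which lies outside Theorem 1 and is not treated here.

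Both proofs compute one Betti number and obtain the other from the Euler characteristic.

### What is new

Translation by $t$ changes the sum of a $(k+1)$-set by $(k+1)t$. So $\mathbb Z_n$ acts freely on its $(k+1)$-subsets, and each orbit contains exactly one set of each sum. Let $R$ be a set of orbit representatives.

Write $C_k(X_A)$ for the space of $k$-chains of $X_A$. Write $Z_{k-1}$ for its space of reduced $(k-1)$-cycles, which is the same as for the full simplex. We prove the following stronger form of Theorem 1.

**Theorem 2.** *Suppose $\omega\in\mathbb F$, and let $A\subseteq\mathbb Z_n$ have any size. In explicit bases, the boundary map $\partial:C_k(X_A)\to Z_{k-1}$ has the block diagonal matrix*
$$\bigoplus_{B\in R}M_{A,B}^{\mathsf T}.$$

The new ingredient is the basis (2) below. Each of its vectors is supported on simplices with a single sum, and its boundary can be read off at once. The proof therefore needs no transformed system of equations, no sign computation, no auxiliary solution space and no Euler characteristic.

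Step 1 of the proof is a known idea. Changing basis in the exterior algebra is the basic device of algebraic shifting [2], and Fourier versions of this step appear in [6, Claim 2.1] and [1, Proposition 3.2].

Section 2 proves Theorems 1 and 2 using only linear algebra. Section 3 proves the two results of [6] for prime $n$, on hypertrees and on collapsibility. Its one new ingredient is a weight function that replaces the collapsing order of [6, §3.2].

## 2. The proof

As usual, identify the augmented chain complex of the full simplex on $\mathbb Z_n$ with the exterior algebra of the $\mathbb F$-space with basis $(e_x)_{x\in\mathbb Z_n}$. An oriented simplex $\sigma$ corresponds to $e_\sigma=\bigwedge_{x\in\sigma}e_x$. If $\varepsilon(v)$ denotes the sum of the coordinates of $v$, then by multilinearity
$$\partial(v_0\wedge\dots\wedge v_j)=\sum_{i=0}^j(-1)^i\varepsilon(v_i)\,v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_j .$$

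**Proof of Theorem 2.**

*Step 1: a basis of $Z_{k-1}$.* The vectors
$$f_b=\frac1n\sum_{x\in\mathbb Z_n}\omega^{-bx}e_x\qquad(b\in\mathbb Z_n)$$
form a basis of the $0$-chains. Hence the products $f_S=\bigwedge_{b\in S}f_b$, for $S\subseteq\mathbb Z_n$, form a basis of all chains. Here we fix an order on each set $S$, giving the translates of each $B\in R$ the order carried over from $B$.

Since $\varepsilon(f_0)=1$ and $\varepsilon(f_b)=0$ for $b\ne0$,
$$\partial f_S=\begin{cases}\pm f_{S\setminus\{0\}}&\text{if }0\in S,\\ 0&\text{if }0\notin S.\end{cases}\tag{1}$$
Thus $\ker\partial$ is spanned by the $f_S$ with $0\notin S$, and the vectors $\partial f_S$ with $S\in\mathcal B$ form a basis of $Z_{k-1}$. Each $S\in\mathcal B$ is uniquely of the form $B-b$ with $B\in R$ and $b\in B$. So this basis is $(\partial f_{B-b})_{B\in R,\ b\in B}$.

*Step 2: a basis of $C_k(X_A)$.* Let $B\in R$ and expand $f_B=\sum_\sigma c_\sigma e_\sigma$. The substitution $e_x\mapsto\omega^{tx}e_x$ sends $f_b$ to $f_{b-t}$, so $f_{B-t}=\sum_\sigma\omega^{t\,s(\sigma)}c_\sigma e_\sigma$. For $a\in\mathbb Z_n$ it follows that
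$$g_{a,B}:=\sum_{t\in\mathbb Z_n}\omega^{-at}f_{B-t}\;=\;n\sum_{\sigma:\ s(\sigma)=a}c_\sigma e_\sigma. \tag{2}$$

The $g_{a,B}$ form a basis of the $k$-chains of the full simplex, because they arise from the basis $(f_{B-t})$ by applying the invertible matrix $M$ to each orbit. By (2), those with $a\in A$ are supported on faces of $X_A$, and the others on non-faces. Hence $(g_{a,B})_{B\in R,\ a\in A}$ is a basis of $C_k(X_A)$.

*Step 3: the matrix.* By (1), $\partial f_{B-t}=0$ unless $t\in B$. Therefore
$$\partial g_{a,B}=\sum_{b\in B}\omega^{-ab}\,\partial f_{B-b},$$
which is the asserted block form. ∎

**Proof of Theorem 1.** Extending the field does not change Betti numbers, so assume $\omega\in\mathbb F$. The kernel and cokernel of the map in Theorem 2 are $H_k(X_A;\mathbb F)$ and $\widetilde H_{k-1}(X_A;\mathbb F)$. The blocks are square, so both have dimension $\sum_{B\in R}\dim\ker M_{A,B}$.

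The orbit of $B$ contains exactly $k+1$ members of $\mathcal B$, namely the sets $B-b$ with $b\in B$. They all give the same nullity, since $M_{A,B-b}$ is obtained from $M_{A,B}$ by multiplying row $a$ by $\omega^{ab}$. The formula follows. ∎

For $A$ of any size, Theorem 2 likewise gives
$$h_k(X_A;\mathbb F)=\sum_{B\in R}\bigl(|A|-\operatorname{rank}M_{A,B}\bigr).$$
For prime $n$ this is [7, Theorem 1.1].

## 3. Prime $n$: hypertrees and collapsibility

In this section $n$ is prime and $|A|=k+1$. Each orbit contains one set of each sum, so $X_A$ has $(k+1)|R|=\binom{n-1}{k}$ faces of dimension $k$.

### Hypertrees

Following Kalai [5], a *$k$-hypertree* is a $k$-dimensional complex on $n$ vertices with full $(k-1)$-skeleton, $\binom{n-1}k$ faces of dimension $k$, and vanishing $k$-th rational homology.

**Corollary 3** ([6, Corollary 1.2]). *$X_A$ is a $k$-hypertree.*

**Proof.** By Theorem 1, it suffices to show that every square submatrix $M_{A,B}$ is nonsingular over $\mathbb Q(\omega)$. This is Chebotarëv's theorem, which [6] quotes. For completeness we give a known proof, essentially that of Frenkel [4].

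Suppose that $P(z)=\sum_{a\in A}c_az^a\ne0$, with exponents in $\{0,\dots,n-1\}$ and coefficients in $\mathbb Q(\omega)$, vanishes at $\omega^{-b}$ for every $b\in B$. After scaling, the $c_a$ lie in $\mathbb Z[\omega]$ and are not all divisible by $1-\omega$.

The monic polynomial $\prod_{b\in B}(z-\omega^{-b})$ divides $P$. So the reduction of $P$ over $\mathbb Z[\omega]/(1-\omega)=\mathbb F_n$ is divisible by $(z-1)^{k+1}$. Applying $(z\,\frac d{dz})^j$ and setting $z=1$ gives
$$\sum_{a\in A}\bar c_a\,a^j=0\qquad(0\le j\le k).$$
This Vandermonde system forces every $\bar c_a$ to vanish, a contradiction. ∎

### Collapsibility

Suppose a face $\tau$ with at most $k$ vertices lies in a unique maximal face $\sigma$, possibly $\tau$ itself. An *elementary $k$-collapse* deletes all faces $\eta$ with $\tau\subseteq\eta\subseteq\sigma$. A complex is *$k$-collapsible* if a sequence of such steps deletes all its nonempty faces.

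For $X_A$ the only issue is whether all $k$-faces can be deleted. The remaining faces can then be deleted one at a time, largest first.

**Theorem 4** ([6, Theorem 1.3]). *$X_A$ is $k$-collapsible if and only if $A$ is an arithmetic progression.*

For sufficiency we keep the pairing of faces from [6]. We order the pairs by a single weight, in the manner of discrete Morse theory [3]. The necessity argument is that of [6], condensed.

**Proof of sufficiency.** For $\alpha\neq0$, the map $x\mapsto\alpha x+\beta$ carries $X_A$ onto $X_{\alpha A+(k+1)\beta}$. So we may assume $A=\{0,\dots,k\}$. Regard the vertices as the integers $0,\dots,n-1$. For a $k$-face $\sigma=\{x_0<\dots<x_k\}$ with $s(\sigma)=a$, put
$$\hat\sigma=\sigma\setminus\{x_a\},\qquad w(\sigma)=2^{-x_0}+\dots+2^{-x_a}.$$

We claim that every other $k$-face $\sigma'=\hat\sigma\cup\{v\}$ has $w(\sigma')<w(\sigma)$. Let $b=s(\sigma')\ne a$, so that $v\equiv x_a+b-a\pmod n$. The integer $x_a+b-a$ lies between $x_a$ and $x_b$, so it equals $v$. Since $v\notin\sigma$, it lies strictly between them.

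- If $b<a$, the $b+1$ smallest vertices of $\sigma'$ are $x_0,\dots,x_b$. So $w(\sigma')$ is a proper partial sum of $w(\sigma)$.
- If $b>a$, all vertices of $\sigma'$ other than $x_0,\dots,x_{a-1}$ exceed $x_a$. Together they contribute less than $2^{-x_a}$ to $w(\sigma')$.

This proves the claim. Now take the $k$-faces in order of increasing weight. When we reach $\sigma$, it is the only remaining $k$-face containing $\hat\sigma$, so we can delete the pair $\hat\sigma,\sigma$. ∎

**Proof of necessity.** Suppose $A$ is not a progression. In particular $|A|\le n-2$. For $d\ne0$, the number $|(A+d)\setminus A|$ counts the maximal runs of $A$ along the cycle $0,d,2d,\dots$, so it is at least $2$. Thus distinct translates $A',A''$ of $A$ satisfy
$$|A'\setminus A''|\ge2.\tag{3}$$

Call a $k$-face of $X_A$ *ordinary* if it is not a translate of $A$. Only $k+1$ translates of $A$ are faces, and $\binom{n-1}k\ge\binom{k+2}2>k+1$. So ordinary faces exist.

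We claim that each $(k-1)$-face $\tau$ of an ordinary face lies in at least two ordinary faces. Put $A'=A-s(\tau)$. The $k$-faces containing $\tau$ are the sets $\tau\cup\{v\}$ with $v\in A'\setminus\tau$. We have $\tau\not\subseteq A'$, since otherwise the only such face would be $A'$, which is not ordinary. Hence there are at least two such faces.

If they are all ordinary, the claim holds. Otherwise one of them is a translate $A''\ne A'$. By (3) there are at least two vertices $v\in A'\setminus A''$. For each of them, $\tau\cup\{v\}$ has exactly one vertex outside $A''$, so it is ordinary, again by (3). This proves the claim.

Consequently, as long as all ordinary faces are present, every proper subset of an ordinary face lies in at least two maximal faces. No elementary $k$-collapse can therefore be the first to delete an ordinary face, and $X_A$ is not $k$-collapsible. ∎
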